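\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}

\begin{document}
\title[The Kirillov--Reshetikhin formula for Kac--Moody algebras]{The combinatorial Kirillov--Reshetikhin formula for Kac--Moody algebras and the Betti numbers of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

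\begin{abstract}
We extend the combinatorial Kirillov--Reshetikhin formula to all symmetrizable Kac--Moody algebras. Outside finite type the fermionic sum overcounts. It becomes correct when restricted to the rigged configurations which are emptied by a simple algorithm, a generalization of the burning test for sandpiles. The same algorithm gives a cancellation-free formula for the Betti numbers of the Nakajima varieties of an arbitrary quiver. In finite type it gives a combinatorial proof, uniform in the type, of the theorem of Di Francesco and Kedem.
\end{abstract}
\maketitle

\section{Introduction}

We answer three questions about fermionic formulas. All three answers come from one factorization theorem for configurations of strings, Theorem \ref{main}.

The first question is how far the combinatorial Kirillov--Reshetikhin formula extends. For a simple Lie algebra, this formula expresses the multiplicities in a tensor product of Kirillov--Reshetikhin (KR) modules as a positive sum, the $M$-sum \cite{KR,HKOTY}. Di Francesco and Kedem \cite{DK} proved it by showing that the extra terms of an alternating sum, known from \cite{HKOTY,Nak,Her}, cancel. Graded versions followed in \cite{DK2,Lin}. The paper \cite{DK} ends by asking how general this phenomenon is. Both the $M$-sum and the $Q$-system make sense for every symmetrizable Kac--Moody algebra, but the formula fails as soon as the type is not finite. Theorem \ref{KRthm} gives the correct positive formula in all types.

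The second question concerns Nakajima's quiver varieties \cite{Nak98}. Lusztig \cite{Lu} conjectured that for Dynkin quivers their Betti numbers are governed by the fermionic sum, and this is now known \cite{Ha,Mo,KN}. For a general quiver, Hausel \cite{Ha} expressed the Betti numbers as the coefficients of a quotient of two infinite series, where even their non-negativity is not visible. As far as we know, formulas which count explicit objects were available only for special classes, such as Dynkin quivers, some affine quivers, and toric quiver varieties \cite{HS}. Theorem \ref{betti} gives such a formula for every quiver, with loops and multiple edges allowed. It also counts the coefficients of the Kac polynomial of any dimension vector having an entry equal to $1$.

The third question is whether the formula has a combinatorial proof which does not depend on the type. Bijective proofs exist in type $A$ \cite{KKR,KSS}, in the other nonexceptional types \cite{OSS}, and in some exceptional cases \cite{Scr}. Our proof treats all types at once, and does not use the polynomiality of the $Q$-system on which \cite{DK} relies.

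The method is as follows. Schilling \cite{Sch} defined crystal operators on rigged configurations, and Salisbury and Scrimshaw \cite{SS1,SS2} used them to realize $B(\infty)$. We apply their raising operators to \emph{all} configurations with integer labels, including those which lie in no crystal. There the operators are no longer injective. Applying them as long as possible defines a projection onto the configurations with non-negative labels, and the main theorem says that all fibers of this projection are isomorphic. The quotient of series mentioned above is then the generating function of one fiber.

Several ingredients are borrowed. The case of $\mathfrak{sl}_3$ uses the box-removal map of \cite{KKR,KSS}. The passage from rank two to higher rank is modelled on Stembridge's argument \cite{St}. The folding is that of \cite{Kas,OSSh}. When all strings have length one and distinct colors, the algorithm is Dhar's burning test \cite{Dh}, from which we take its name.

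Section 2 contains the definitions and the results. The factorization theorem is proved for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ in Section 3, for simply-laced algebras in Section 4, and in general in Section 5. Section 6 derives the formulas for characters, Betti numbers and multiplicities. Two local computations are in the Appendix.

\section{Fermionic sums, $Q$-systems and quiver varieties}

\subsection{Definitions}
Let $C=(C_{ab})_{a,b\in I}$ be a generalized Cartan matrix, and let $d_a$ be positive integers with $d_aC_{ab}=d_bC_{ba}$. Let $\g$ be the Kac--Moody algebra of $C$, with simple roots $\alpha_a$, fundamental weights $\omega_a$ and $\langle\alpha_a^\vee,\alpha_b\rangle=C_{ab}$. Its irreducible integrable highest weight modules are denoted by $V(\lambda)$. We put $x_a=e^{-\alpha_a}$ and $\N=\{0,1,2,\dots\}$.

A \emph{string} is a triple $s=(a,k,J_s)$, with color $a\in I$, length $k\geq1$ and \emph{label} $J_s\in\Z$. We also call it an $a$-string. For $k,l\in\N$ define the symmetric kernel
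\begin{equation}\label{kernel}
K(a,k;b,l)=\frac{C_{ab}}{d_b}\min(d_ak,d_bl)=
\begin{cases}2\min(k,l),&a=b,\\ -\min(|C_{ba}|k,|C_{ab}|l),&a\neq b.\end{cases}
\end{equation}
We write $K(s,t)$ or $K(t;a,k)$ when the colors and lengths are those of strings $s,t$.

A \emph{configuration} $R$ is a finite multiset of strings. Its \emph{size} $|R|\in\N^I$ records the total length of each color. The \emph{colabel} of $s\in R$ and the \emph{cocharge} of $R$ are
\begin{equation}\label{colabel}
L_s=-J_s-\sum_{t\in R}K(s,t),\qquad
c(R)=-\sum_{s}J_s-\frac12\sum_{s,t}K(s,t)=\sum_sL_s+\frac12\sum_{s,t}K(s,t).
\end{equation}
The sums include the terms $t=s$.

Let $\bn=(n_{a,l})_{a\in I,\,l\geq1}$ be non-negative integers, almost all zero. Put
\[
\rho_\bn(a,k)=\sum_ln_{a,l}\min(k,l),\qquad \Lambda_\bn=\sum_{a,l}l\,n_{a,l}\,\omega_a,
\]
and let $X(\bn)$ be the set of configurations with $J_s\geq-\rho_\bn(s)$ for all $s$. The weight and the vacancy numbers of $R\in X(\bn)$ are
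\[
\wt R=\Lambda_\bn-\sum_a|R|_a\alpha_a,\qquad p_{a,k}=\rho_\bn(a,k)-\sum_{t\in R}K(t;a,k).
\]
For an $a$-string $s$ of length $k$ we have $(J_s+\rho_\bn(s))+L_s=p_{a,k}$. We shall often use the following consequence of \eqref{kernel}.
\begin{itemize}
\item[$(\ast)$] The function $k\mapsto p_{a,k}$ vanishes at $0$ and equals $\langle\alpha_a^\vee,\wt R\rangle$ for large $k$. It is concave at each $k\geq1$ which is not the length of an $a$-string. In particular it is non-decreasing from the length of the longest $a$-string on.
\end{itemize}

Call $R\in X(\bn)$ \emph{highest} if all its colabels are non-negative. These are the usual rigged configurations. Let $m_{a,k}$ be the number of $a$-strings of length $k$. By $(\ast)$, the sum of $q^{c(R)}$ over the highest $R$ of weight $\lambda$ is the graded $M$-sum
\[
M_{\lambda,\bn}(q)=\sum_{\{m_{a,k}\}:\ \wt=\lambda,\ p_{a,k}\geq0}q^{\frac12\sum K(s,t)}\prod_{a,k}\begin{bmatrix}m_{a,k}+p_{a,k}\\ m_{a,k}\end{bmatrix}_q .
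\]

\subsection{Burning}
Let $\ep_a(R)$ be the least $r\in\N$ such that all $a$-strings of $R$ have label $\geq-r$. We call $R$ \emph{stable} if $\ep_a(R)=0$ for all $a$. Thus $X(0)$ is the set of stable configurations.

\begin{defn}
Suppose that $r=\ep_a(R)>0$. The \emph{move} $e_a$ selects a shortest $a$-string among those with label $-r$, say of length $k$. It replaces this string by $(a,k-1,1-r)$, which is discarded if $k=1$. It keeps the colabel of every other string $t$, that is,
\begin{equation}\label{shift}
J_t\longmapsto J_t+K(t;a,k)-K(t;a,k-1).
\end{equation}
A configuration \emph{burns} if some sequence of moves empties it. We let $\cF$ be the set of configurations which burn, and $\cF(\bn)=\cF\cap X(\bn)$.
\end{defn}

Each move lowers the total length by one. By part (i) below, one can test whether $R$ burns by making moves in any order.

\begin{thm}\label{main}
\begin{enumerate}
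\item[(i)] All maximal sequences of moves starting from $R$ end at the same stable configuration $\Pi(R)$.
\item[(ii)] For every stable $S$ there is a unique bijection $\Phi_S:\cF\to\Pi^{-1}(S)$ which preserves each $\ep_a$ and commutes with each move.
\item[(iii)] We have $|\Phi_SR|=|R|+|S|$ and $c(\Phi_SR)=c(R)+c(S)$. Moreover $\Phi_SR\in X(\bn)$ if and only if $R\in X(\bn)$.
\end{enumerate}
Hence there is a bijection $X(\bn)\simeq\cF(\bn)\times X(0)$ under which sizes and cocharges add.
\end{thm}

\subsection{The Kirillov--Reshetikhin formula}
In normalized form, the $Q$-system of $C$ is
\begin{equation}\label{qsys}
Q_{a,k}^2=Q_{a,k+1}Q_{a,k-1}+x_a^k\prod_{b\neq a}\prod_{j=0}^{|C_{ab}|-1}Q_{b,\lfloor(|C_{ba}|k+j)/|C_{ab}|\rfloor}\qquad(k\geq1),
\end{equation}
with $Q_{a,0}=1$. Following \cite{KNT}, a solution in power series in the $x_a$ with constant term $1$ is \emph{canonical} if $\lim_{k\to\infty}Q_{a,k}$ exists for each $a$. There is at most one. Indeed, the difference $D_{a,k}$ of two such solutions satisfies $2D_{a,k}=D_{a,k+1}+D_{a,k-1}$ in its lowest degree. So $D_{a,k}=kD_{a,1}$ in that degree, and convergence forces $D_{a,1}=0$. In finite type, the normalized characters of the KR-modules form the canonical solution \cite{Nak,Her}.

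Let $M^\circ_{\lambda,\bn}(q)$ be the sum of $q^{c(R)}$ over the highest $R\in X(\bn)$ of weight $\lambda$ \emph{which burn}.

\begin{thm}\label{KRthm}
Let $C$ be any symmetrizable generalized Cartan matrix, and let $Q_{a,k}$ be the canonical solution of \eqref{qsys}. Then, for all $\bn$,
\begin{align}
e^{\Lambda_\bn}\prod_{a,k}Q_{a,k}^{n_{a,k}}&=\sum_{R\in\cF(\bn)}e^{\wt R},\label{char}\\
\sum_{R\in\cF(\bn)}q^{c(R)}e^{\wt R}&=\sum_\lambda M^\circ_{\lambda,\bn}(q)\,\ch V(\lambda).\label{mult}
\end{align}
If $C$ is of finite type, then $M^\circ_{\lambda,\bn}=M_{\lambda,\bn}$ for all $\lambda$ and $\bn$. Otherwise, for every $\bn$, they differ for some $\lambda$.
\end{thm}

For finite type and $q=1$ this is the combinatorial Kirillov--Reshetikhin conjecture, proved in \cite{DK}.

\subsection{Quiver varieties}
Consider a finite quiver with vertex set $I$. Let $A_{ab}$ be the number of edges joining $a$ and $b$, a loop being counted twice. If there are no loops, we use the Cartan matrix $C=2\,\mathrm{Id}-A$. If there are loops, we put $K(a,k;b,l)=(2\delta_{ab}-A_{ab})\min(k,l)$ and define $c(R)$ by \eqref{colabel}. We then say that $R$ burns if its \emph{double}, made of two copies of $R$ on $I\sqcup I$, burns for the Cartan matrix
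\[
\begin{pmatrix}2\,\mathrm{Id}&-A\\-A&2\,\mathrm{Id}\end{pmatrix}.
\]
For $\bv,\bw\in\N^I$ let $\mathfrak M(\bv,\bw)$ be the smooth Nakajima quiver variety, and let $2D$ be its complex dimension. Its odd Betti numbers vanish.

\begin{thm}\label{betti}
For every quiver, $b_{2i}(\mathfrak M(\bv,\bw))$ is the number of configurations of size $\bv$ and cocharge $D-i$ which burn, and in which every $a$-string has label $\geq-w_a$.
\end{thm}

\begin{cor}\label{kac}
Add a vertex $\infty$ to the quiver, joined to each $a$ by $w_a$ edges. The Kac polynomial of the dimension vector $(\bv,1)$ is $\sum_Rq^{c(R)}$, summed over the configurations of Theorem \ref{betti} with all values of the cocharge.
\end{cor}

If there are no loops and all $v_a=1$, the numbers $J_s+w_a$ form a parking function of the enlarged graph. We then recover the description by the Tutte polynomial \cite{Me,HS}.

\begin{example}
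Take two vertices joined by two edges, with $\bw=(1,0)$ and $\bv=(2,2)$. Write $k_J$ for a string, and separate the colors by a bar. Exactly five configurations burn:
\[
\begin{array}{ll}
c=0:&(1_{-1}1_{-1}\,|\,2_0),\quad(1_{-1}1_{-1}\,|\,1_11_1),\\
c=1:&(1_{-1}1_{-1}\,|\,1_01_1),\quad(2_{-1}\,|\,2_0),\\
c=2:&(1_{-1}1_{-1}\,|\,1_01_0).
\end{array}
\]
For instance $(2_{-1}|2_0)\to(1_0|2_{-2})\to(1_0|1_{-1})\to(1_{-2}|\,)\to\emptyset$. We obtain the Betti numbers $1,2,2$ of the Hilbert scheme of two points on $T^*\mathbb P^1$. Only the last two configurations are highest, so $M^\circ(q)=q+q^2$, whereas $M(1)=5$.
\end{example}

\section{Burning for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$}

\subsection{One color}
The following lemma involves a single color and holds for every $C$.

\begin{lemma}\label{one}
\begin{enumerate}
\item[(i)] If $\ep_a(R)=r>0$, then $\ep_a(e_aR)<r$. The difference $c(R)-c(e_aR)$ is $0$ if $\ep_a(e_aR)=r-1$, and is $r-1>0$ otherwise.
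\item[(ii)] If $\ep_a(R')<r$, there is exactly one $R$ with $\ep_a(R)=r$ and $e_aR=R'$. We denote it by $f_{a,r}R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_a$ act at length $k$. The other $a$-strings of length $\geq k$ gain $2$, and the shorter ones already have labels $>-r$. So all $a$-labels of $e_aR$ are $\geq1-r$. Moreover $k-1$ is the greatest length of an $a$-string of $e_aR$ with label $1-r$, or $0$ if there is none. This proves the first assertion of (i) and the uniqueness in (ii).

For existence, define $k$ from $R'$ by the same rule. Lengthen that string, or create one if $k=1$, to obtain $(a,k,-r)$, and keep all other colabels. The other $a$-strings of length $\geq k$ lose $2$ and end with labels $\geq-r$. The shorter ones have labels $>-r$. Hence $e_a$ undoes this operation.

In $c(R)$, the shifts \eqref{shift} cancel the change in the terms $K(s,t)$ with $s\neq t$. The selected string gains $1$ in its label and loses $1$ in $\frac12K(s,s)$. So $c$ is unchanged if $k>1$, and then $\ep_a(e_aR)=r-1$. If $k=1$, discarding the label $1-r$ lowers $c$ by $r-1$, and $\ep_a(e_aR)\leq\max(0,r-2)$.
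\end{proof}

A map which preserves $\ep_a$ and commutes with $e_a$ therefore commutes with each $f_{a,r}$. Since $\cF$ is generated from $\emptyset$ by these operators, $\Phi_S$ is unique if it exists. For $\mathfrak{sl}_2$ it does exist: each fiber of $\Pi$ consists of the distinct elements $f_{a,r_m}\cdots f_{a,r_1}S$ with $0<r_1<\dots<r_m$.

\subsection{Two colors}
Now let $I=\{a,b\}$ and $C_{ab}=C_{ba}=-1$. For $\bu\in\N^2$ let $X_\bu$ be the set of configurations with $\ep_a\leq u_a$ and $\ep_b\leq u_b$. If $u_a\geq1$, put $\bu'=(u_a-1,u_b)$ and define, for $R\in X_\bu$,
\[
\delta_a(R)=\begin{cases}(0,R)&\text{if }\ep_a(R)<u_a,\\
(1,e_aR)&\text{if }\ep_a(R)=u_a,\ \ep_b(e_aR)\leq u_b,\\
(2,e_be_aR)&\text{otherwise.}\end{cases}
\]
We call the first entry a \emph{letter}. The map $\delta_b$ is defined symmetrically.

\begin{lemma}\label{delta}
The map $\delta_a$ is a bijection $X_\bu\to\{0,1,2\}\times X_{\bu'}$.
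\end{lemma}

\begin{proof}
Consider the third case, and let $e_a$ act at length $k$. It lowers by $1$ exactly the $b$-strings of length $\geq k$. So $\ep_b(e_aR)=u_b+1$, and $e_b$ acts at some length $l\geq k$. The $a$-strings which it lowers have just gained $2$. Hence $e_be_aR\in X_{\bu'}$.

For $S\in X_{\bu'}$, the only possible preimages of $(0,S)$, $(1,S)$, $(2,S)$ are
\[
S,\qquad f_{a,u_a}S,\qquad f_{a,u_a}f_{b,u_b+1}S.
\]
It suffices to check that they lie in $X_\bu$. This is clear for the first two. In the third, let $f_{b,u_b+1}$ produce a string of length $l$. It raises the $a$-strings of length $\geq l$ to labels $\geq2-u_a$, so $f_{a,u_a}$ produces a string of length at most $l$. This raises all $b$-strings with label $-u_b-1$, since they have length $\geq l$.
\end{proof}

\begin{lemma}\label{exchange}
Let $u_a,u_b\geq1$ and $R\in X_\bu$. Applying $\delta_a$ and then $\delta_b$ leads to the same configuration as applying $\delta_b$ and then $\delta_a$. The pair of letters obtained in one order is a function of the pair obtained in the other order, and this function does not depend on $R$.
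\end{lemma}

This is the simplest case of the $R$-matrix invariance in \cite{KSS}. Since our labels have no upper bound, we give a direct proof in Appendix \ref{appA}.

\begin{prop}\label{sl3}
For $\mathfrak{sl}_3$, Theorem \ref{main}(i) holds. For any stable $S,S'$ there is a bijection $\psi:\Pi^{-1}(S)\to\Pi^{-1}(S')$ which preserves $\ep_a,\ep_b$ and commutes with $e_a,e_b$.
\end{prop}

\begin{proof}
Apply $\delta_a$ and $\delta_b$, respectively $u_a$ and $u_b$ times, in any order. This gives a bijection
\[
X_\bu\simeq\{0,1,2\}^{u_a+u_b}\times X_0 .
\]
Let $\Pi_\bu$ be its second component. Let $\psi_\bu:\Pi_\bu^{-1}(S)\to\Pi_\bu^{-1}(S')$ be the bijection which keeps the word of letters. By Lemma \ref{exchange}, neither map depends on the order chosen.

If we begin with $\delta_a$, the subset $X_{\bu'}\subset X_\bu$ is defined by the vanishing of the first letter, and similarly for $b$. Hence the maps $\Pi_\bu$ and $\psi_\bu$ are the restrictions of maps $\Pi$ and $\psi$ independent of $\bu$. Also $\psi$ preserves membership in each $X_\bu$, and so it preserves $\ep_a$ and $\ep_b$.

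If $\ep_a(R)>0$, choose $u_a=\ep_a(R)$ and $u_b>\ep_b(R)$. Then $\delta_a(R)=(1,e_aR)$. It follows that $\Pi(e_aR)=\Pi(R)$ and $\psi(e_aR)=e_a\psi(R)$. The same holds for $b$. As $\Pi$ fixes the stable configurations, every maximal sequence of moves from $R$ ends at $\Pi(R)$.
\end{proof}

\section{The factorization for simply-laced algebras}

In this section $C_{ab}\in\{0,-1\}$ for $a\neq b$. The Dynkin diagram is an arbitrary finite simple graph.

\begin{prop}\label{simple}
Parts (i) and (ii) of Theorem \ref{main} hold for $C$.
\end{prop}

\begin{proof}
Fix $a\neq b$. The moves $e_a,e_b$ are governed by the strings of these two colors, and they keep the lengths and colabels of all other strings. Use Proposition \ref{sl3} if $a,b$ are adjacent, and the case of $\mathfrak{sl}_2$ if they are not. We see that the moves $e_a,e_b$ lead from $R$ to a unique configuration $\Pi_{ab}(R)$ with $\ep_a=\ep_b=0$. Moreover, any two fibers of $\Pi_{ab}$ are related by a bijection which preserves $\ep_a,\ep_b$ and commutes with $e_a,e_b$.

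Part (i) follows by induction on the total length, because $e_aR$ and $e_bR$, when both are defined, both lead to $\Pi_{ab}(R)$.

For (ii), let $S,S'$ be stable. We construct a map $\Phi:\Pi^{-1}(S)\to\Pi^{-1}(S')$ which preserves all $\ep_a$ and commutes with all moves. Put $\Phi(S)=S'$. Let $R\neq S$, and suppose that $\Phi$ has been constructed, with these properties, on the configurations of smaller total length. Choose $a$ with $r=\ep_a(R)>0$, and set
\[
R'=f_{a,r}\Phi(e_aR).
\]
This is defined by Lemma \ref{one}, and it satisfies $\ep_a(R')=r$ and $e_aR'=\Phi(e_aR)$.

Let $b\neq a$, and put $Z=\Pi_{ab}(R)$. It is smaller than $R$, so $\Phi(Z)$ is defined and has $\ep_a=\ep_b=0$. Let $\psi$ be the bijection from $\Pi_{ab}^{-1}(Z)$ to $\Pi_{ab}^{-1}(\Phi Z)$ found above. Both $\psi$ and $\Phi$ send $Z$ to $\Phi Z$, and both commute with the operators $f_{a,\cdot}$ and $f_{b,\cdot}$. Hence they agree on the elements of $\Pi_{ab}^{-1}(Z)$ which are smaller than $R$. In particular $\psi(R)=f_{a,r}\psi(e_aR)=R'$.

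It follows that $\ep_b(R')=\ep_b(R)$, and that $e_bR'=\psi(e_bR)=\Phi(e_bR)$ if $\ep_b(R)>0$. This holds for every $b$, so we may put $\Phi(R)=R'$. The map constructed in the same way from $S'$ to $S$ is inverse to $\Phi$, by uniqueness.
\end{proof}

\section{The factorization for symmetrizable algebras}

\subsection{Folding}
Let $C$ be arbitrary. We construct a simple graph on a set $\tilde I=\bigsqcup_a\tilde I_a$, where $|\tilde I_a|=N/d_a$ and $N$ is sufficiently divisible. There are no edges inside $\tilde I_a$. If $C_{ab}<0$, we split $\tilde I_a$ into blocks of size $|C_{ab}|$ and $\tilde I_b$ into blocks of size $|C_{ba}|$. The numbers of blocks agree. We match the blocks, and join each matched pair by a complete bipartite graph. Thus every vertex of $\tilde I_b$ has $|C_{ab}|$ neighbors in $\tilde I_a$.

Let $\iota R$ be the configuration on $\tilde I$ obtained by replacing each string $(a,k,J)$ with the strings $(i,d_ak,d_aJ)$, $i\in\tilde I_a$. Then $\ep_i(\iota R)=d_a\ep_a(R)$ for $i\in\tilde I_a$. By \eqref{kernel}, the kernel $\tilde K$ of the graph satisfies
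\begin{equation}\label{fold}
\sum_{i\in\tilde I_a}\tilde K(i,d_ak;j,d_bl)=d_b\,K(a,k;b,l)\qquad(j\in\tilde I_b).
\end{equation}

\begin{lemma}\label{lift}
If $\ep_a(R)=r>0$, then $\iota(e_aR)=\prod_{i\in\tilde I_a}e_i^{d_a}\,\iota R$. For each $i$, the successive moves $e_i$ are made at $\ep_i=d_ar,\ d_ar-1,\ \dots,\ d_ar-d_a+1$.
\end{lemma}

\begin{proof}
Let $e_a$ act at length $k$. The first move $e_i$ selects the copy of the same string. Suppose that it has been selected $m$ times, with $0<m<d_a$. Its label is then $-d_ar+m$. The other $i$-strings of length $\geq d_ak$ have labels $\geq-d_ar+2m$, and the remaining ones have labels $\geq-d_ar+d_a$. So it is selected again. The shifts \eqref{shift} telescope, and by \eqref{fold} they add up to $d_b$ times the shift of the corresponding $b$-string of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i),(ii)]
A maximal sequence of moves from $R$ lifts to a maximal sequence from $\iota R$. So (i) follows from Proposition \ref{simple}. By Lemma \ref{lift},
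\begin{equation}\label{flift}
\iota\,f_{a,r}=\prod_{i\in\tilde I_a}\bigl(f_{i,d_ar}\cdots f_{i,d_ar-d_a+1}\bigr)\,\iota
\end{equation}
on configurations with $\ep_a<r$. The bijection $\Phi_{\iota S}$ of the graph preserves the $\ep_i$ and commutes with the operators on the right. By induction on the total length, it maps $\iota\cF$ into $\iota\Pi^{-1}(S)$, and its inverse maps $\iota\Pi^{-1}(S)$ into $\iota\cF$. Its restriction is the required $\Phi_S$.
\end{proof}

\subsection{Auxiliary nodes}\label{aux}
Given $\bn$, enlarge the Dynkin diagram as follows. For each $(a,l)$, add $n_{a,l}$ new nodes $y$, each joined only to $a$, with $C_{ay}=C_{ya}=-1$. The enlarged matrix is symmetrizable. For a configuration $R$ on $I$ put
\[
\hat R=\prod_y\bigl(f_{y,l}\cdots f_{y,2}f_{y,1}\bigr)R,
\]
where $l$ is the length attached to $y$. It consists of one string $(y,l,-l)$ for each new node, together with the strings of $R$, whose labels are raised by $\rho_\bn$. Hence
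\begin{equation}\label{test}
R\in X(\bn)\iff\ep_a(\hat R)=0\text{ for all }a\in I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
A sequence of moves emptying $R$ takes $\Phi_SR$ to $S$, through the same values of the $\ep_a$. This gives the statement on sizes, and Lemma \ref{one}(i) gives the statement on cocharges.

Now apply (ii) to the enlarged matrix. The resulting bijection restricts to $\Phi_S$ on $\cF$, and it commutes with $R\mapsto\hat R$. So the last statement follows from \eqref{test}.
\end{proof}

\begin{prop}\label{product}
There is a bijection $\cF(\bn+\bn')\simeq\cF(\bn)\times\cF(\bn')$ under which sizes add.
\end{prop}

\begin{proof}
Let $T$ raise all labels by $\rho_{\bn'}$. It maps $X(\bn+\bn')$ onto $X(\bn)$, and $X(\bn')$ onto $X(0)$. Theorem \ref{main} therefore gives a bijection
\[
X(\bn+\bn')\simeq\cF(\bn)\times X(\bn'),
\]
whose second component is $R'=T^{-1}\Pi TR$. It remains to show that $\Pi(R')=\Pi(R)$.

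Form $\hat R$ with respect to $\bn'$. Moves at the new nodes lead from $\hat R$ to $R$. Alternatively, first make all possible moves at the nodes of $I$. This turns $TR$ into $\Pi TR$, and can only lower the labels of the new strings. Each new string is then still removed by $l$ moves, and these moves lead to $R'$. Now apply Theorem \ref{main}(i) to $\hat R$.
\end{proof}

\section{Generating functions and multiplicities}

\subsection{Characters}
Summing over the labels, we find
\begin{equation}\label{H}
H_\bn:=\sum_{R\in X(\bn)}q^{-c(R)}x^{|R|}
=\sum_{\{m_{a,k}\}}q^{\frac12\sum K(s,t)}\prod_{a,k}\frac{\bigl(q^{-\rho_\bn(a,k)}x_a^k\bigr)^{m_{a,k}}}{(1-q)\cdots(1-q^{m_{a,k}})},
\end{equation}
an element of $\Z((q))[[x]]$. Theorem \ref{main} gives the factorization
\begin{equation}\label{PH}
H_\bn=P_\bn H_0,\qquad P_\bn:=\sum_{R\in\cF(\bn)}q^{-c(R)}x^{|R|}.
\end{equation}
By Lemma \ref{one}, $c\geq0$ on $\cF$. So $\cF(\bn)$ has finitely many elements of each size, and we may set $q=1$ in $P_\bn$.

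\begin{proof}[Proof of \eqref{char}]
Let $Q'_{a,k}$ be the value of $P_\bn$ at $q=1$ when $\bn$ consists of the single pair $(a,k)$, and let $Q'_{a,0}=1$. By Proposition \ref{product}, $P_\bn|_{q=1}=\prod(Q'_{a,k})^{n_{a,k}}$. The coefficient of $x^\bv$ in $Q'_{a,k}$ is independent of $k$ for $k\geq v_a$. It remains to check \eqref{qsys}.

Let $\bn_1,\bn_2,\bn_3$ list the factors in the three terms of \eqref{qsys}. Then $\rho_{\bn_1}-\rho_{\bn_2}$ is the indicator function of $(a,k)$, and $\rho_{\bn_3}=\rho_{\bn_1}-K(a,k;\,\cdot\,)$. So $X(\bn_1)\setminus X(\bn_2)$ consists of the elements of $X(\bn_1)$ which contain the string $s=(a,k,-2k)$. Remove one copy of $s$, and add $K(s,t)$ to the label of each remaining string $t$. This is a bijection onto $X(\bn_3)$ which lowers the cocharge by $k$. Hence
\[
H_{\bn_1}=H_{\bn_2}+q^{-k}x_a^kH_{\bn_3}.
\]
Divide by $H_0$ and set $q=1$.
\end{proof}

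\subsection{Betti numbers}
\begin{proof}[Proof of Theorem \ref{betti} and Corollary \ref{kac}]
Take $n_{a,1}=w_a$ and $n_{a,l}=0$ for $l>1$. Hausel's theorem \cite[Theorem 1]{Ha}, with $q$ replaced by $q^{-1}$, states that for any quiver
\[
\sum_\bv x^\bv\sum_ib_{2i}(\mathfrak M(\bv,\bw))\,q^{i-D}=H_\bn/H_0,
\]
where $H_\bn$ is the series on the right of \eqref{H}. If there are no loops, the theorem follows from \eqref{PH}.

If there are loops, the configurations of the quiver are the configurations on $I\sqcup I$ fixed by the exchange of the two copies. Doubling multiplies the cocharge by $2$. The exchange commutes with $\Pi$. By uniqueness, it commutes with $\Phi_S$ for every $S$ which it fixes. So the bijection of Theorem \ref{main} restricts to the fixed points, and \eqref{PH} holds again.

For the corollary, take the part of degree one in $x_\infty$ of Hua's formula \cite{Hua} for the enlarged quiver. It states that the Kac polynomial of $(\bv,1)$, evaluated at $q^{-1}$, is the coefficient of $x^\bv$ in $H_\bn/H_0$.
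\end{proof}

\subsection{Multiplicities}
Let $\theta$ be the involution which exchanges the label and the colabel of every string. It changes the sign of $c$. Define
\[
\ep_a^*=\ep_a\theta,\qquad e_a^*=\theta e_a\theta,\qquad f_a^*R=\theta f_{a,r}\theta R\quad\text{with }r=\ep_a^*(R)+1.
\]
The \emph{dual moves} $e_a^*$ keep the labels of all strings except the selected one. By Lemma \ref{one}, $c(e_a^*R)\geq c(R)$, with equality if and only if $R=f_a^*e_a^*R$. The next lemma is essentially in \cite{Sch}.

\begin{lemma}\label{bounds}
Let $R\in X(\bn)$ and $\varphi_a(R)=\ep_a^*(R)+\langle\alpha_a^\vee,\wt R\rangle$. Then $\varphi_a(R)\geq0$, and $e_a^*R\in X(\bn)$ whenever it is defined. Moreover $f_a^*R\in X(\bn)$ if and only if $\varphi_a(R)>0$.
\end{lemma}

\begin{proof}
Put $r^*=\ep_a^*(R)$ and $g(k)=p_{a,k}+r^*$. For an $a$-string $s$ of length $k$, the number $g(k)$ is the sum of the non-negative integers $J_s+\rho_\bn(s)$ and $L_s+r^*$. By $(\ast)$ we have $g\geq0$ everywhere, and $g(k)=\varphi_a(R)$ for large $k$.

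If $e_a^*$ acts at length $k>1$, the new string has $J+\rho_\bn=g(k-1)-1$. The function $g$ is positive at $0$ and at the lengths of all shorter $a$-strings. So $g(k-1)>0$ by $(\ast)$.

If $f_a^*$ produces a string of length $k+1$, that string has $J+\rho_\bn=g(k+1)-1$. The function $g$ is positive at the lengths of all $a$-strings of $R$ longer than $k$. If there is such a string, $(\ast)$ shows that $g(k+1)$ and $\varphi_a(R)$ are both positive. If there is none, $g$ is concave and non-decreasing on $[k,\infty)$. Then $g(k+1)=0$ if and only if $\varphi_a(R)=0$.
\end{proof}

\begin{lemma}\label{commute}
Suppose that $\ep_a(R)>0$ and $\ep_b^*(R)>0$. Then either $e_aR=e_b^*R$, or all of the following hold:
\begin{gather*}
\ep_a(e_b^*R)=\ep_a(R),\qquad\ep_b^*(e_aR)=\ep_b^*(R),\qquad e_ae_b^*R=e_b^*e_aR,\\
c(R)+c(e_ae_b^*R)=c(e_aR)+c(e_b^*R).
\end{gather*}
\end{lemma}

This extends to all configurations a computation made for $B(\infty)$ in \cite{SS2}. The proof is in Appendix \ref{appB}.

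\begin{lemma}\label{dualburn}
Let $\ep_b^*(R)>0$. Then $R$ burns if and only if $e_b^*R$ burns and $c(e_b^*R)=c(R)$.
\end{lemma}

\begin{proof}
We use induction on the total length. If $R$ is stable, it does not burn, and $e_b^*R$ is stable by Lemma \ref{bounds} with $\bn=0$. So $e_b^*R$ burns only if it is empty. In that case $R$ is a single string of length one with $L=-2-J\leq-2$, and $c(e_b^*R)\neq c(R)$ by Lemma \ref{one}.

Otherwise choose $a$ with $\ep_a(R)>0$. Then $R$ burns if and only if $e_aR$ does. If $e_aR=e_b^*R$, the cocharge is unchanged, because a move cannot raise it and a dual move cannot lower it. In the other case of Lemma \ref{commute}, apply the induction hypothesis to $e_aR$.
\end{proof}

We need one known fact about crystals. Let $f_aR=f_{a,r}R$ with $r=\ep_a(R)+1$. Then \emph{the closure of $\emptyset$ under the $f_a$, with the functions $\ep_a$, is the crystal $B(\infty)$ of $\g$.} For simply-laced $\g$ this is proved in \cite{SS1}. For general $\g$, equation \eqref{flift} identifies this closure with the closure of the highest element of the simply-laced $B(\infty)$ under the operators $\prod_{i\in\tilde I_a}f_i^{d_a}$. By Kashiwara's similarity theorem \cite[Theorem 5.1]{Kas}, the latter is $B(\infty)$ for $\g$, with $\ep_i=d_a\ep_a$.

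\begin{proof}[End of the proof of Theorem \ref{KRthm}]
Let $R\in\cF(\bn)$. By Lemmas \ref{bounds} and \ref{dualburn}, dual moves from $R$ stay in $\cF(\bn)$ and preserve the cocharge. They end at the highest configuration $R_0=\theta\Pi\theta R$, whose weight $\lambda$ is dominant by Lemma \ref{bounds}. The same two lemmas show that the elements of $\cF(\bn)$ leading to a given $R_0$ are exactly those reached from $R_0$ by steps $f_a^*$ taken when $\varphi_a>0$.

Apply Theorem \ref{main}(ii) with $S=\theta R_0$. It shows that the closure of $R_0$ under all the $f_a^*$, with the functions $\ep_a^*$, is a copy of $B(\infty)$. Shift the weights of $B(\infty)$ by $\lambda$. The elements reached from the highest one by steps taken when $\varphi_a>0$ then form the crystal $B(\lambda)$. So these configurations contribute $q^{c(R_0)}\ch V(\lambda)$, which proves \eqref{mult}.

Suppose that $C$ is of finite type and that $R$ is highest. By Lemma \ref{bounds}, applied to $\theta R$ with $\bn=0$, moves keep all colabels non-negative. So $S=\Pi(R)$ has non-negative labels and colabels, and \eqref{colabel} gives $\sum_{s,t\in S}K(s,t)\leq0$. On the other hand, for the positive definite form $(\alpha_a,\alpha_b)=d_aC_{ab}$,
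\[
\sum_{s,t\in S}K(s,t)=\int_0^\infty(\beta_z,\beta_z)\,dz,\qquad
\beta_z=\sum_{(a,k,J)\in S,\ d_ak>z}\alpha_a/d_a .
\]
Hence $S$ is empty, and $M^\circ=M$.

If $C$ is not of finite type, there is a nonzero $\bv\in\N^I$ with $C\bv\leq0$ \cite[Theorem 4.3]{Kac}. Let $N$ be a common multiple of the $d_a$. For each $a$, take $d_av_a$ strings of color $a$, length $N/d_a$ and label $0$. Their colabels are $-N(C\bv)_a\geq0$. This configuration is highest in every $X(\bn)$. It is stable and nonempty, so it does not burn.
\end{proof}

\section{Conclusion}
The $M$-sum counts all highest configurations, while the multiplicities count only those which burn. The two agree exactly in finite type, where positive definiteness of the Cartan matrix rules out the others. In general, the factorization $X(\bn)\simeq\cF(\bn)\times X(0)$ carries out the division of the two series in \eqref{PH} bijectively.

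We have not obtained a positive formula for all Kac polynomials. Corollary \ref{kac} requires an entry equal to $1$, and the general case would include the root multiplicities of symmetric Kac--Moody algebras. We have also not treated the twisted $Q$-systems. Finally, Theorem \ref{betti} suggests that the configurations which burn index cells of the Lagrangian quiver varieties. We do not prove this.

\appendix
\section{Proofs of Lemmas \ref{exchange} and \ref{commute}}

\subsection{Proof of Lemma \ref{exchange}}\label{appA}
By adding a constant to the labels of each color we may assume that $\bu=(1,1)$. Call the two procedures $ab$ and $ba$, and write $(k,J)$ for a string. A move at length $k$ affects only the other strings of length $\geq k$. It adds $2$ to those of its own color and subtracts $1$ from those of the other color. Strings which are never selected keep their colabels. So if both procedures end with the same lengths, only the selected strings need to be compared.

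If $\ep_a(R)=0$, both procedures apply $e_b$ if possible, then $e_a$ if possible, and stop. The case $\ep_b(R)=0$ is symmetric. Suppose then that $e_a$ and $e_b$ select $s=(k,-1)$ and $t=(l,-1)$ in $R$. By symmetry we may assume $k\leq l$. Procedure $ab$ begins with $e_a$, which lowers $t$ to $-2$, followed by $e_b$ on $t$. At this point $s=(k-1,0)$ and $t=(l-1,-1)$.

\emph{Case 1: no $a$-string of $R$ with label $-1$ has length $\geq l$.} Then $k<l$. Procedure $ba$ begins with $e_b$ on $t$ and $e_a$ on $s$, and reaches the same configuration. Both procedures next apply $e_b$. This ends $ba$, so the result is stable, and it also ends $ab$.

\emph{Case 2: $k=l$.} After the first two moves of $ab$, the strings other than $s,t$ have non-negative labels. If $k=1$ the procedure stops. Otherwise it applies $e_b$ to $t$ and then $e_a$ to $s$, leaving $s=(k-2,0)$ and $t=(k-2,0)$. In both cases the outcome is symmetric in $a$ and $b$.

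\emph{Case 3: $k<l$, and $R$ has an $a$-string with label $-1$ and length $\geq l$.} Let $s'=(k',-1)$ be a shortest one. After the first two moves of $ab$, the $b$-strings with label $-1$ are $t$ and those strings with length in $[k,l-1]$ whose label in $R$ was $0$. Let $t'$ be a shortest one, of length $l'$, so that $k\leq l'<l$. The third move acts on $t'$. After it, the $a$-strings with negative label are those of length $\geq l$ whose label in $R$ was $-1$. So the fourth move acts on $s'$.

In procedure $ba$, the first move acts on $t$ and lowers $s'$ to $-2$. The second turns $s'$ into $(k'-1,-1)$. The third acts on $s$, because $k\leq k'-1$. The $b$-strings of length $<l$ are now the same as after two moves of $ab$, so the fourth move acts on $t'$. The colors and lengths of the moves are thus
\[
ab:\ (a,k),(b,l),(b,l'),(a,k'),\qquad ba:\ (b,l),(a,k'),(a,k),(b,l').
\]
In both procedures $s$ ends as $(k-1,0)$. The string $s'$ ends as $(k'-1,0)$ in $ab$, and as $(k'-1,-1+2-1)$ in $ba$. The $b$-strings of length $<l$ are not affected by the move $(a,k')$, so they also agree.

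It remains to compare the letters. In either procedure, the size removed determines the pair of letters, unless one unit of each color is removed. In that case the pair for $ab$ is $(0,2)$, $(1,1)$ or $(2,0)$. It is $(0,2)$ exactly when $\ep_a(R)=0$, and it is $(1,1)$ when $\ep_a(R)=1$ and $\ep_b(R)=0$.

If $\ep_a(R)=\ep_b(R)=1$, the pair $(1,1)$ cannot occur. Indeed, let $k,l$ again be the lengths selected in $R$, now without assuming $k\leq l$. A first letter $1$ implies $l<k$. Then $e_b$ lowers $s=(k-1,0)$ to $-1$, and the second letter is $2$. So in this remaining case the pair of letters and the pair $(\ep_a(R),\ep_b(R))$ determine each other, in either procedure. \qed

\subsection{Proof of Lemma \ref{commute}}\label{appB}
Put $r=\ep_a(R)$ and $r^*=\ep_b^*(R)$. Let $e_a$ select $s$, of length $k$, and let $e_b^*$ select $s^*$, of length $k^*$.

We first make one observation. Suppose that $s\neq s^*$, and that after either operation the other one still selects the same string. Then the second alternative of the lemma holds. Indeed, in both orders the labels of the strings other than $s^*$ are changed only by $e_a$, and $s^*$ ends with colabel $1-r^*$. The change of cocharge in each step depends only on $(k,r)$ or on $(k^*,r^*)$. The observation applies if $a\neq b$.

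Let $a=b$. Applying $\theta$ if necessary, we assume $k\leq k^*$. Put
\[
g(j)=r+r^*-\sum_{t\in R}K(t;a,j).
\]
For an $a$-string $t$ of length $j$ we have $g(j)=(J_t+r)+(L_t+r^*)$, a sum of two non-negative integers. Also $g(0)=r+r^*\geq2$, and $g\geq0$ by $(\ast)$. By \eqref{kernel},
\begin{equation}\label{second}
2g(j)-g(j-1)-g(j+1)=\kappa_j-2m_{a,j}.
\end{equation}
Here $\kappa_j\geq0$, with equality if and only if $K(t;a,\cdot)$ is linear at $j$ for all strings $t$ of other colors.

The string shortened by $e_a$ has $L+r^*=g(k-1)-1$. The string shortened by $e_a^*$ has $J+r=g(k^*-1)-1$, which is non-negative by $(\ast)$. Let $j_0$ be the greatest length of an $a$-string shorter than $k$, or $0$ if there is none. Then $g(j_0)\geq2$, and $g$ is concave on $[j_0,k]$.

\emph{Case 1: $g(k-1)\geq2$, and $s,s^*$ can be chosen distinct.} After $e_a$, the shortened string has colabel $>-r^*$, so $e_a^*$ still selects $s^*$. After $e_a^*$, the shortened string either has label $>-r$ or has length $k^*-1\geq k$, so $e_a$ still selects $s$. The observation applies.

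\emph{Case 2: $g(k-1)\leq1$.} Concavity forces $j_0\leq k-2$ and
\[
g(k-2)=2,\qquad g(k-1)=1,\qquad g(k)=0.
\]
Hence $m_{a,k-1}=\kappa_{k-1}=0$ and $k^*=k$, and we may take $s^*=s$. After either operation the other one selects $s$ again, with the same $r$ or $r^*$. In one order $s$ ends with $L=1-r^*$, and in the other with $J=1-r$. These agree because $g(k-2)=2$.

The label of another string $t$ is shifted by $K(t;a,k)-K(t;a,k-1)$ in one order, and by $K(t;a,k-1)-K(t;a,k-2)$ in the other. These are equal because $m_{a,k-1}=\kappa_{k-1}=0$. A string is discarded only if $k=2$, and then $g(0)=2$ gives $r=r^*=1$. So no step changes the cocharge.

\emph{Case 3: $g(k-1)\geq2$, and necessarily $s=s^*$.} Then $g(k)=0$ and $m_{a,k}=1$. Equation \eqref{second} gives $g(k-1)=2$, $g(k+1)=0$ and $\kappa_k=0$. Let $k'$ be the next length of an $a$-string, or $\infty$. By concavity $g$ vanishes on $[k,k']$, so $\kappa_j=0$ for $k\leq j<k'$. Both operations give $s$ the label $1-r$ and the colabel $1-r^*$, or discard it.

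If $k'=\infty$, all the shifts \eqref{shift} vanish, and $e_aR=e_a^*R$.

If $k'<\infty$, let $s'$ be an $a$-string of length $k'$. It has $J=-r$ and $L=-r^*$, so after either operation the other one selects $s'$. In both orders $s$ and $s'$ end with label $1-r$ and colabel $1-r^*$. The label of another string $t$ is shifted by $K(t;a,k)-K(t;a,k-1)$ in one order, and by $K(t;a,k')-K(t;a,k'-1)$ in the other. These are equal because $K(t;a,\cdot)$ is linear on $[k-1,k']$. A string is discarded only if $k=1$, and then $r=r^*=1$. So no step changes the cocharge. \qed

\end{document}
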